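# Bipolar comparison: rigidity from one flat point and the exact threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lebedeva proved that a complete Riemannian manifold with a flat open subset is flat if it satisfies the (3,3)-bipolar comparison or the condition MTW$^{\not\perp}$. We show that it suffices for the curvature to vanish at one point. This follows from a sharp monotonicity formula, which also yields a theorem on flats and a splitting theorem. We extend rigidity from flat open sets to the ordinary MTW condition. Finally, we show that every complete manifold of nonnegative curvature satisfies the (3,2)-bipolar comparison. This determines exactly which bipolar comparisons force rigidity.

## 1. Introduction

Throughout, $M$ is a smooth, complete, connected Riemannian manifold of dimension $n\ge2$, and $|xy|$ denotes distance.

Consider the tree with two adjacent *poles*, $k$ leaves at one pole and $l$ leaves at the other. The manifold $M$ satisfies the *$(k,l)$-bipolar comparison* if any points of $M$ labelled by the vertices have model points in Hilbert space with the same distances for adjacent pairs and no smaller distances for all other pairs.

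Let $\mathrm{TIL}_p\subset T_pM$ be the open tangent injectivity domain. The Ma–Trudinger–Wang condition *MTW* requires
$$\partial_s^2\partial_t^2\big|_{s=t=0}\ \big|\exp_p(sX)\ \exp_p(v+tY)\big|^2\le0$$
for all $p$, all $v\in\mathrm{TIL}_p$ and all $X\perp Y$. The stronger condition *MTW$^{\not\perp}$* requires this for all $X,Y$. Both conditions imply $\sec\ge0$ [Lo], as does every $(k,l)$-comparison with $k\ge2$ [LPZ].

### Known results

Lebedeva, Petrunin and Zolotov [LPZ] proved that the (2,2)- and (3,1)-comparisons are equivalent to $\sec\ge0$. The same was known for $(k,0)$ with $k\ge2$. They also proved that the (4,1)-comparison is equivalent to MTW$^{\not\perp}$ together with convexity of all $\mathrm{TIL}_p$, and that it implies all bipolar comparisons. They left two cases open, (3,2) and (3,3). A recent preprint [O], not used here, derives the convexity from MTW on compact manifolds.

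Lebedeva [Le] proved that if $M$ satisfies the (3,3)-comparison or MTW$^{\not\perp}$ and has a nonempty flat open subset, then $M$ is flat. To my knowledge this is the strongest previous rigidity result of this kind, and the case (3,2) has remained open.

For ordinary MTW, Kim [K] gave particular convex surfaces with flat regions that violate it, and Lee [L] found necessary conditions at zero-curvature planes. Tapp [T] proved that zero-curvature planes exponentiate to flats in bases of Riemannian submersions from compact Lie groups with bi-invariant metrics.

### New results

**Theorem A.** *Suppose $M$ satisfies the (3,3)-bipolar comparison or MTW$^{\not\perp}$.*

1. *If $\gamma:[0,\ell]\to M$ is a unit-speed minimizing geodesic and $X$ is a parallel unit normal field, then $t^4\sec(\gamma'(t),X(t))$ is nondecreasing. The exponent 4 cannot be lowered.*
2. *We have $|\nabla\mathrm{Scal}|\le 2(n+2)\,\mathrm{Scal}/\mathrm{inj}$ pointwise. In particular, if the curvature vanishes at one point, then $M$ is flat.*
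3. *For every zero-curvature plane $P\subset T_pM$, the map $\exp_p:P\to M$ is a totally geodesic isometric immersion.*
4. *The universal cover of $M$ is a product $\mathbb R^m\times M'$, where $M'$ is a point or has positive Ricci curvature.*

Part 3 extends Tapp's result, since his spaces satisfy all bipolar comparisons [LPZ].

**Theorem B.** *There is an absolute constant $N_0$ with the following property. If $M$ satisfies MTW and $|\mathrm{Rm}|(x)=O(|ox|^{N_0})$ near some point $o$, then $M$ is flat. In particular, an MTW manifold with a nonempty flat open subset is flat.*

MTW is necessary for the transport continuity property [FRV]. So that property fails on every nonflat compact manifold with a flat open subset.

**Theorem C.** *Every complete Riemannian manifold with $\sec\ge0$ satisfies the (3,2)-bipolar comparison.*

Together with [LPZ], Theorems A and C give a dichotomy.

**Corollary.** *Let $k\ge l\ge0$ and $k\ge2$. If $l\ge3$, or if $k\ge4$ and $l\ge1$, then the $(k,l)$-comparison implies all conclusions of Theorem A. In every other case it is equivalent to $\sec\ge0$, so it allows nonflat manifolds with flat open subsets.*

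I do not decide whether the (3,3)- and (4,1)-comparisons are equivalent.

## 2. Preliminaries

From now on $\sec\ge0$. We write $\log_px$ for the initial velocity of a chosen minimizing geodesic $[0,1]\to M$ from $p$ to $x$. Toponogov's *hinge comparison* says that
$$|x\ \exp_pw|\le|\log_px-w|\qquad\text{for all }w\in T_pM .$$

For $v\in\mathrm{TIL}_p$ define a quadratic form on $T_pM$ by
$$G_v(X)=|X|^2-\tfrac12\,\partial_s^2\big|_{s=0}\,|\exp_p(sX)\ \exp_pv|^2 .$$
It is smooth in $v$. MTW$^{\not\perp}$ says that $v\mapsto G_v(X)$ is convex on segments in $\mathrm{TIL}_p$. MTW says this for segments orthogonal to $X$.

Let $\gamma(s)=\exp_p(sv)$, extend $X$ parallel along $\gamma$, and put $R(V)=\langle R(V,\gamma')\gamma',V\rangle$. The second variation formula and the index lemma give
$$G_v(X)=\max_W\int_0^1\big[R((1-s)X+W)-|W'|^2\big]\,ds,$$
where $W$ vanishes at both ends. Put $I_v(X)=\int_0^1(1-s)^2R(X)\,ds$. Taking $W=0$ for the lower bound, and using $\int|W'|^2\ge\pi^2\int|W|^2$ for the upper bounds, we get
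$$0\le I_v\le G_v,\qquad G_v=I_v+O(|v|^4),\qquad G_v\le2I_v\ \text{ if }\ |v|^2\sec\le1\text{ along }\gamma. \tag{1}$$

Also $G_v(X+\lambda v)=G_v(X)$. So for each plane $P\subset T_pM$ there is a smooth function $k_P\ge0$ on $(P\cap\mathrm{TIL}_p)\setminus\{0\}$ with
$$G_v(X)=k_P(v)\,|v\wedge X|^2\qquad(X\in P). \tag{2}$$

## 3. Proof of Theorem A

Fix orthonormal $X,Y\in T_oM$. Put $\alpha(s)=\exp_o(sX)$, $\beta(t)=\exp_o(tY)$ and $D=\{t:tY\in\mathrm{TIL}_o\}$. Let $K(t)$ be the curvature of the plane spanned by $\beta'(t)$ and the parallel translate of $X$. By (1), $G_{tY}(X)=t^2k(t)$, where $k$ is smooth on the interval $D$ and
$$k(0)=K(0)/3,\qquad k'(0)=K'(0)/12. \tag{3}$$

**Lemma 1.** *Under either hypothesis, $(t-c)^2k(t)$ is convex on $D$ for every $c\in\mathbb R$.*

*Proof.* By smoothness it suffices to treat each component of $D\setminus\{0\}$.

Assume MTW$^{\not\perp}$, and let $P=\operatorname{span}(X,Y)$. By (2),
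$$G_{tY+\varepsilon X}\big(X+\tfrac c\varepsilon Y\big)=(t-c)^2k_P(tY+\varepsilon X).$$
On any compact subinterval this is convex in $t$ for small $\varepsilon$. Let $\varepsilon\to0$.

Now assume the (3,3)-comparison. As in [Le], we place the leaves on two geodesics. Put $E(s,t)=s^2+t^2-|\alpha(s)\beta(t)|^2$. For small $s$,
$$E(s,0)=0,\qquad E(s,t)=s^2t^2k(t)+O(s^3),$$
locally uniformly in $t\in D$.

Let $\mu$ be a probability measure supported on at most three points $(s_i,t_i)$, with mean $(\bar s,\bar t)$ and $\int st\,d\mu=\bar s\bar t$. Suppose $\alpha$ minimizes on an interval containing the $s_i$, and $\beta$ on an interval containing the $t_i$. Apply the comparison with poles $\alpha(\bar s),\beta(\bar t)$ and respective leaves $\alpha(s_i),\beta(t_i)$.

Either all $s_i$ equal $\bar s$, or some lie on each side of it, and likewise for the $t_i$. Equality in the triangle inequality therefore forces the model leaves to be $\hat p+(s_i-\bar s)\xi$ and $\hat q+(t_i-\bar t)\eta$. Here $\hat p,\hat q$ are the model poles and $\xi,\eta$ are unit vectors. Average the inequalities
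$$|\alpha(s_i)\beta(t_i)|^2\le|\hat p-\hat q+(s_i-\bar s)\xi-(t_i-\bar t)\eta|^2 .$$
All cross terms vanish, and we obtain
$$\int E\,d\mu\ge E(\bar s,\bar t). \tag{4}$$

Take $t_1,t_2\in D$ of the same sign, with midpoint $t_0$. Put $s_i=\varepsilon(t_i-c)/t_i$ for $i=0,1,2$, where $\varepsilon>0$. Fix a small $s_3\ne0$ of the appropriate sign. Then
$$s_0=(1-w)\tfrac{s_1+s_2}2+ws_3$$
for some $w\ge0$ with $w=O(\varepsilon)$. Give $(s_1,t_1)$ and $(s_2,t_2)$ mass $(1-w)/2$ each, and give $(s_3,0)$ mass $w$. Then $\bar s=s_0$, $\bar t=(1-w)t_0$, and $\int st\,d\mu=(1-w)\varepsilon(t_0-c)=\bar s\bar t$. Dividing (4) by $\varepsilon^2$ and letting $\varepsilon\to0$ gives midpoint convexity. ∎

**Part 1.** Let $L>0$ with $-L\in D$. The convex function $\varphi(t)=(t+L)^2k(t)$ vanishes at $-L$, so $L\varphi'(0)\ge\varphi(0)$. By (3), this says
$$4K(0)+LK'(0)\ge0. \tag{5}$$
Apply (5) at $o=\gamma(t)$ and let $L\uparrow t$. This proves the monotonicity.

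For sharpness, take the plane with metric $dr^2+\frac{r^2}{1+r^2}d\theta^2$. It is the quotient of $\mathbb R^3$ by a one-parameter group of screw motions. Lifting trees horizontally shows that it satisfies all bipolar comparisons, and hence both hypotheses. Its radial geodesics are rays, and its curvature is $3(1+r^2)^{-2}$.

**Part 2.** Applying (5) to $\pm Y$ gives
$$|K'(0)|\le4K(0)/\mathrm{inj}(o). \tag{6}$$
Summing over $X$ gives $|(\nabla_Y\mathrm{Ric})(Y,Y)|\le4\,\mathrm{Ric}(Y,Y)/\mathrm{inj}$.

Let $Z$ be a unit vector. The average of $(\nabla_Y\mathrm{Ric})(Y,Y)\langle Y,Z\rangle$ over unit vectors $Y$ is
$$\frac{\nabla_Z\mathrm{Scal}+2\operatorname{div}\mathrm{Ric}(Z)}{n(n+2)}=\frac{2\nabla_Z\mathrm{Scal}}{n(n+2)} .$$
The average of $\mathrm{Ric}(Y,Y)$ is $\mathrm{Scal}/n$, so the estimate follows. If $\mathrm{Scal}$ vanishes somewhere, Gronwall's inequality makes it vanish everywhere. Since $\sec\ge0$, $M$ is then flat.

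**Part 3.** Write $F(r,\theta)=\exp_p(rY_\theta)$, where $Y_\theta$ runs over the unit circle of $P$. Let $T=\partial_rF$, and let $N$ be the radial parallel translate of $\partial_\theta Y_\theta$. By (6) and Gronwall's inequality, $\sec(T,N)=0$ for all $r$. Since $\sec\ge0$, this gives $R(N,T)T=R(T,N)N=0$.

Hence $rN$ is a Jacobi field, so $\partial_\theta F=rN$ and $\nabla_\theta T=N$. Also $\nabla_r\nabla_\theta N=R(T,rN)N=0$, and the value at $r=0$ gives $\nabla_\theta N=-T$. Together with $\nabla_rT=\nabla_rN=0$, these equations prove the claim.

**Part 4.** By part 2 we may assume $n\ge3$. Let $Y\in T_pM$ be a unit vector with $\mathrm{Ric}(Y,Y)=0$. We show that $(\exp_p)_*Y$ is parallel on $B(p,\mathrm{inj}(p))$. By part 3, every plane containing $Y$ exponentiates to a flat.

Fix a unit vector $X\perp Y$, and use coordinates $tY+rX$ on $P=\operatorname{span}(X,Y)$. For $Z\perp P$ put $JZ=r\,(d\exp_p)_{tY+rX}Z$. When $|Z|=1$, this is the variation field of the flats
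$$\exp_p\big(tY+r(X\cos\varepsilon+Z\sin\varepsilon)\big).$$
So $JZ$ is a Jacobi field along every line of $P$, and it vanishes on the axis $r=0$. The variation preserves speeds, so $JZ$ is orthogonal to each line that meets the axis. It is therefore normal to the flat.

Regard $J$ as a map from $P^\perp$ to the normal bundle of the flat, and set $u=|\det J|^{1/(n-2)}$. Along a line, where $u>0$, the operator $U=J'J^{-1}$ is symmetric. For lines meeting the axis this holds because $J$ vanishes there, and for the others it follows by continuity. The Riccati equation gives
$$(\operatorname{tr}U)'+\operatorname{tr}U^2\le0. \tag{7}$$
Since $\operatorname{tr}U=(n-2)u'/u$, the function $u$ is locally concave where it is positive.

Let $\Omega$ be the component of $\{u>0\}$ containing the points $rX$ with $0<r<\mathrm{inj}(p)$. Fix $x\in\Omega$. The set of $y\in\Omega$ with $[x,y]\subset\Omega$ is open. It is also closed in $\Omega$, because $u\ge\min(u(x),u(y))$ on such a segment. Thus $\Omega$ is convex.

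Along the axis, $d\exp_p$ is parallel translation, so $\overline\Omega$ contains the axis. Hence $\Omega$ is a union of lines parallel to the axis. On each of them $u$ is positive and concave, and therefore constant. Then (7) gives $U=0$, that is, $\nabla_t(JZ)=0$. So $(\exp_p)_*Y$ has zero derivative normal to the flats, as well as along them. It is therefore parallel on the ball.

Parallel fields lie in $\ker\mathrm{Ric}$, and $p$ was arbitrary. Hence $\ker\mathrm{Ric}$ has constant rank and is locally spanned by parallel fields. The de Rham theorem finishes the proof. ∎

## 4. Proof of Theorem B

Here $C_0,C_1,C_2$ denote absolute constants.

**Step 1: an angular Harnack inequality.** Let $X,Y$ be an orthonormal basis of a plane $P\subset T_pM$, and work in the disc $|v|<\mathrm{inj}(p)$. By MTW and (2), the function $t^2k_P(aX+tY)$ is convex in $t$, and it vanishes at $t=0$. So $t\,k_P(aX+tY)$ is nondecreasing for $t>0$. Equivalently,
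$$\langle v,W\rangle\,\partial_Wk_P(v)+|W|^2k_P(v)\ge0\qquad(v,W\in P,\ \langle v,W\rangle>0).$$

Let $\lambda=\log(8/7)$. Consider a spiral $(r,\theta)=(r_0e^{\lambda\sigma},\theta_0+\phi\sigma)$, with $\sigma\in[0,1]$ and $|\phi|\le\pi$. Along it the last inequality gives $dk_P/d\sigma\ge-(\lambda+\pi^2/\lambda)k_P$. Hence
$$k_P(v)\le C_0\,k_P(w)\qquad\text{if }v,w\in P,\quad 0<\tfrac87|v|=|w|<\mathrm{inj}(p). \tag{8}$$

**Step 2: doubling.** Let $m(\rho)$ be the supremum of $\int_0^\rho\langle R(X,\gamma')\gamma',X\rangle\,dt$ over unit-speed geodesics starting in $\bar B(o,\rho)$ and parallel unit fields $X$. We claim that for all small $\rho$,
$$m(3\rho/2)\le C_2\,m(\rho). \tag{9}$$

Let $p\in\bar B(o,3\rho/2)$, and let $A$ be a unit vector at $p$ pointing to $o$ (arbitrary if $p=o$). If $Y$ is a unit vector with $\langle Y,A\rangle\ge3/4$, hinge comparison gives $\exp_p(\rho Y)\in\bar B(o,\rho)$. So the geodesic of length $2\rho$ in direction $Y$ consists of two geodesics admissible for $m(\rho)$. By (1),
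$$k_P(2\rho Y)\le2m(\rho)/\rho\qquad\text{for every plane }P\ni Y.$$

Now take any $v,X\in T_pM$ with $|v|=7\rho/4$ and $|X|=1$. The directions of $A\pm X/2$ satisfy the condition on $Y$. Apply (8) and (2) in a plane containing $v$ and $A\pm X/2$. This gives $G_v(A\pm X/2)\le C_1\rho\,m(\rho)$. Since $G_v$ is positive semidefinite, $G_v(X)\le4C_1\rho\,m(\rho)$.

On the other hand, along the unit-speed geodesic $\gamma$ in direction $v$,
$$G_v(X)\ge I_v(X)\ge\frac{|v|}{49}\int_0^{3\rho/2}\langle R(X,\gamma')\gamma',X\rangle\,dt .$$
This proves (9).

**Step 3.** Choose $N_0$ with $(3/2)^{N_0}>C_2$. By hypothesis $m(\rho)=O(\rho^{N_0})$. For small $\rho$ we get $m(\rho)\le C_2^j\,m((2/3)^j\rho)\to0$ as $j\to\infty$. So $M$ is flat near $o$.

At any limit point of the interior of $\{\mathrm{Rm}=0\}$, the curvature vanishes to infinite order, and the same argument applies. That interior is therefore closed, and equals $M$. ∎

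## 5. Proof of Theorem C

We pass to the dual cone of quadratic inequalities and examine its extreme rays. The main new device is an auxiliary third pole (Lemma 4).

### 5.1. Stresses

A *stress* on a finite set of labels is a symmetric matrix $S$ with zero row sums. Given a point of $M$ for each label, put
$$Q(S)=-\sum_{u<v}S_{uv}|uv|^2 .$$
For points in Euclidean space this equals $\sum_{u,v}S_{uv}\langle u,v\rangle$. Call $S$ *valid* if $Q(S)\ge0$ for all choices of points in $M$. Valid stresses form a closed convex cone.

Label the (3,2)-tree by poles $p,q$, with $p$-leaves $a,b,c$ and $q$-leaves $d,e$. Call the 15 entries at nonadjacent pairs *constrained*. Let $\mathcal K$ be the cone of positive semidefinite (PSD) stresses whose constrained entries are nonnegative.

The comparison says that the matrix of squared distances is a Euclidean one minus a nonnegative matrix supported on the nonadjacent pairs. Such differences form a convex cone. This cone is closed, because the edge lengths of a tree bound all Euclidean distances. Its dual under $Q$ is $\mathcal K$. **So it suffices to prove that every $S\in\mathcal K$ is valid.**

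A PSD stress is the Gram matrix of vectors $\mathbf a,\dots,\mathbf e,\mathbf p,\mathbf q$ with zero sum. For $S\in\mathcal K$,
$$S_{xp}\le-S_{xx}\ \ (x=a,b,c),\qquad S_{yq}\le-S_{yy}\ \ (y=d,e),\qquad S_{pq}\le0. \tag{10}$$
The first two inequalities follow from the row sums. The third follows from $\langle\mathbf p+\mathbf a+\mathbf b+\mathbf c,\ \mathbf q+\mathbf d+\mathbf e\rangle\le0$.

Let $N$ denote the $5\times5$ *leaf block* of $S$. It is PSD with nonnegative entries. A matrix is *completely positive* (CP) if it is the Gram matrix of vectors in a nonnegative orthant. The *graph* of a symmetric matrix has its nonzero off-diagonal entries as edges.

We use the theorem of Kogan and Berman [KB]: a PSD matrix with nonnegative entries is CP if its graph has no odd cycle of length at least 5. In particular, such matrices of order at most 4 are CP. So are those of rank at most 2, since their Gram vectors fit in a quadrant.

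### 5.2. Three sources of valid stresses

The first lemma is a form of the Lang–Schroeder–Sturm inequality. The second is a dual version of the pivotal-tree argument of [LPZ].

**Lemma 2 (one pole).** *A PSD stress is valid if all its negative entries lie in the row and column of a single label $z$.*

*Proof.* Replace each point $u$ by $\log_zu$. Distances to $z$ are unchanged and the others do not decrease. So $Q$ does not increase, and its new value is nonnegative. ∎

**Lemma 3 (two poles).** *Attach each leaf to $p$ or to $q$ in any way. Let $S$ be a PSD stress with CP leaf block, with $S_{uq}\ge0$ for the $p$-leaves and $S_{up}\ge0$ for the $q$-leaves. Then $S$ is valid.*

*Proof.* Let $\gamma(t)=\exp_p(t\log_pq)$ for $t\in\mathbb R$. Hinge comparison at the pole of a leaf $u$ gives $|u\gamma(t)|^2\le f_u(t)$, with equality at that pole. Here $f_u$ is a quadratic polynomial with leading coefficient $|pq|^2$. Replace $|up|^2$ and $|uq|^2$ by $f_u(0)$ and $f_u(1)$, and call the resulting functional $\tilde Q$. The sign assumptions give $Q(S)\ge\tilde Q(S)$.

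Choose coordinates for the Gram vectors in which the leaf vectors are nonnegative. This writes $S$ as a sum of matrices $\xi\xi^T$, where $\xi$ has zero sum and is nonnegative on the leaves. If $\xi$ vanishes on the leaves, then $\tilde Q(\xi\xi^T)\ge0$. Otherwise normalize the sum over the leaves to 1, and write $\xi_q=-t$, $\xi_p=t-1$. With sums over leaves,
$$\tilde Q(\xi\xi^T)=\sum_u\xi_uf_u(t)-\sum_{u<v}\xi_u\xi_v|uv|^2 .$$
This is nonnegative by Lemma 2 with pole $\gamma(t)$. ∎

**Lemma 4 (three poles).** *Let $S$ be a PSD stress on the seven labels, with Gram vectors in $\mathbb R^3$. Let $\nu$ be a unit vector orthogonal to $\mathbf d$ and $\mathbf e$, and write $\mathbf u=\bar u+h_u\nu$ with $\bar u\perp\nu$. Suppose there are numbers $\omega_u\ge0$, not all zero, and an orthogonal basis $n_0,n_1,n_2$, such that:*

- *$\omega_d=\omega_e=0$, and $\omega_u\omega_v\le h_uh_v$ for distinct $u,v\in\{a,b,c,q\}$;*
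- *$\langle\nu,n_0\rangle\le0$, and $\langle\bar u+\omega_u\nu,n_i\rangle\ge0$ for all $(u,i)\ne(q,0)$.*

*Then $S$ is valid.*

*Proof.* Add a label $r$ with $\bar r=0$, $h_r=0$ and $\omega_r=-\sum_{u\ne r}\omega_u$. Let $S'$ be the Gram matrix of the eight vectors $\bar u+\omega_u\nu$. It is a sum of three rank-one stresses, one for each $n_i$. The $n_0$-coordinate can be negative only at $q$, and the other two only at $r$. So $S'$ is valid by Lemma 2.

Given the seven points, put
$$v_u=\log_pu,\qquad v_r=\frac{\sum_{u\ne r}\omega_uv_u}{\sum_{u\ne r}\omega_u},\qquad r=\exp_pv_r .$$
The entries of $S-S'$ are $h_uh_v-\omega_u\omega_v$. Off the diagonal they can be negative only at pairs $pu$ with $u\ne r$, and for these pairs $|pu|=|v_p-v_u|$. For all other pairs, $|uv|\le|v_u-v_v|$ by hinge comparison. With sums over all eight labels,
$$Q(S-S')\ge\Big|\sum h_uv_u\Big|^2-\Big|\sum\omega_uv_u\Big|^2=\Big|\sum h_uv_u\Big|^2\ge0 .\qquad∎$$

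### 5.3. Minimal counterexamples

Suppose $S_0\in\mathcal K$ is not valid, and fix points with $Q(S_0)<0$. Minimize $Q$ over the elements of $\mathcal K$ with trace 1 and range contained in that of $S_0$. Choose a minimizer $S$ that is an extreme point of this compact convex set. Then $Q(S)<0$, and $S$ has three properties.

**(M1)** *If $S$ has rank $\rho$, at least $\rho(\rho+1)/2-1$ constrained entries vanish.* The symmetric matrices with range in that of $S$ form a space of dimension $\rho(\rho+1)/2$. With fewer vanishing entries, we could perturb $S$ in two opposite directions in this space while preserving the trace and those entries.

**(M2)** *No nonzero valid PSD stress $V$, with range in that of $S$, is nonpositive at all vanishing constrained entries of $S$.* Otherwise $S-\varepsilon V$, normalized to trace 1, would have smaller $Q$.

**(M3)** *The leaf block $N$ is not CP.* This follows from Lemma 3.

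### 5.4. Rank at most three

**Proposition 5.** *Every element of $\mathcal K$ of rank at most 3 is valid.*

*Proof.* Otherwise there is a minimal counterexample $S$ of rank at most 3. By (M3), the leaf vectors span $\mathbb R^3$, and none is a nonnegative combination of the other four. So they generate a cone over a convex pentagon.

The functional $\langle\mathbf q,\cdot\rangle$ is nonnegative on $\mathbf a,\mathbf b,\mathbf c$, and negative on $\mathbf d,\mathbf e$ by (10). Hence $d$ and $e$ are neighbours in the pentagon, and we may assume that the cyclic order is $a,b,c,d,e$. Since the diagonals $ac$ and $bd$ cross, $S_{bq}>0$.

Neighbouring vertices have positive inner product. Otherwise these two vectors and the inner normal of their face would form an orthogonal basis showing that $N$ is CP.

Let $\nu$ be the inner unit normal of the face $de$, and use the notation of Lemma 4. Then $h_a,h_b,h_c>0$. The projections of the leaves and of $\mathbf p$ lie in the planar angle
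$$C=\{w\perp\nu:\ \langle w,\mathbf d\rangle\ge0,\ \langle w,\mathbf e\rangle\ge0\},$$
whose opening is less than $\pi$. Order the directions in $C$ so that $\mathbf d<\mathbf e$. A relation $<$ will always mean that both vectors are nonzero.

Take orthonormal coordinates $\mathbf u=(u_1,u_2,h_u)$ with $\mathbf e=(|\mathbf e|,0,0)$ and $d_2<0$. The functional $a_2h_u-h_au_2$ vanishes on the face $ea$ and is positive at $\mathbf d$. Hence
$$h_au_2\le a_2h_u\qquad\text{for every leaf }u. \tag{11}$$
If $a_2\le0$, all leaves would lie in the octant $u_1\ge0$, $u_2\le0$, $h\ge0$, contrary to (M3). So $\mathbf e<\bar a$. By symmetry,
$$\bar c<\mathbf d<\mathbf e<\bar a .$$
In particular $\mathbf d=\lambda\bar a+\mu\bar c$ with $\lambda,\mu>0$. The inequality
$$0\le\langle\mathbf q,\lambda\mathbf a+\mu\mathbf c\rangle=S_{dq}+h_q(\lambda h_a+\mu h_c)$$
then shows that $h_q>0$.

**Case 1: neither $\bar a<\bar b$ nor $\bar a<\bar p$.** Write $\bar a=|\bar a|(\alpha,\beta)$, so that $\alpha,\beta>0$. Put
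$$z_1(u)=-\alpha u_1-\beta u_2,\qquad z_2(u)=u_2,\qquad A(u)=\beta u_1-\alpha u_2 .$$
For the leaves and for $p$ we have $u_1\ge0$ and $A(u)\ge0$. Hence $A(q)\le0$. For $u\in\{a,b,c,q\}$ let $\sigma_i(u)=\max(z_i(u),0)/h_u$. We claim that
$$\sigma_1(u)\sigma_2(v)\le\beta\qquad(u\ne v). \tag{12}$$

The inequality $\langle\mathbf u,\mathbf a\rangle\ge0$ gives $\sigma_1(u)\le h_a/|\bar a|$. If $v\neq q$, then (11) gives $\sigma_2(v)\le\beta|\bar a|/h_a$, and (12) follows. If $v=q$, then $S_{uq}\ge0$ gives
$$z_1(u)z_2(q)=u_1A(q)-\beta\langle\bar u,\bar q\rangle\le\beta h_uh_q ,$$
and (12) follows again.

Let $\Sigma_i=\max_{u\ne v}\sigma_i(u)\sigma_i(v)$. Any two pairs of distinct labels can be matched so that matched labels differ. So (12) gives $\Sigma_1\Sigma_2\le\beta^2$. We can therefore choose $\kappa_1,\kappa_2>0$ with $\kappa_1\kappa_2=1/\beta$ and $\kappa_i^2\Sigma_i\le1$. For all seven labels set
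$$\omega_u=\max\{0,\ \kappa_1z_1(u),\ \kappa_2z_2(u)\}.$$
Then $\omega_a>0$, and the first condition of Lemma 4 holds.

Put $x=(1+\kappa_1^2\beta^2)/(\kappa_1\alpha)$ and take the orthogonal basis
$$n_0=(x,-\kappa_1\beta,-1),\qquad n_1=(\kappa_1\alpha,\kappa_1\beta,1),\qquad n_2=(0,-\kappa_2,1).$$
For $i=1,2$ we have $\langle\bar u+\omega_u\nu,n_i\rangle=\omega_u-\kappa_iz_i(u)\ge0$. For the three possible values of $\omega_u$, the product with $n_0$ equals, respectively,
$$\frac{u_1}{\kappa_1\alpha}+\frac{\kappa_1\beta}{\alpha}A(u),\qquad(x+\kappa_1\alpha)u_1,\qquad\frac x\beta A(u).$$
Each is nonnegative for $u\ne q$. By Lemma 4, $S$ is valid, a contradiction.

**Case 2: the remaining configurations.** The mirror image of Case 1, under $a\leftrightarrow c$ and $d\leftrightarrow e$, is excluded in the same way. Up to this symmetry we are left with
$$\bar b<\bar c<\mathbf d<\mathbf e<\bar a<\bar p .$$
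This order in $C$ makes the entries $ad,ae,cd,ce,de,bd,ep$ positive. The entries $ab,bc,bq$ are also positive. By (M1), the other five vanish:
$$S_{ac}=S_{aq}=S_{cq}=S_{be}=S_{dp}=0 .$$

So in new orthonormal coordinates $(X,Y,Z)$ we have, up to positive factors,
$$\mathbf q\sim(-1,0,0),\qquad\mathbf a\sim(0,1,0),\qquad\mathbf c\sim(0,0,1),$$
$$\mathbf b\sim(-1,b_1,b_2),\quad\mathbf d\sim(1,d_1,d_2),\quad\mathbf e\sim(1,e_1,e_2),\quad\mathbf p\sim(1,-p_1,-p_2).$$
All eight parameters are positive; for $\mathbf p$ we used (10) and $S_{dp}=0$. Moreover,
$$b_1e_1+b_2e_2=1>p_1e_1+p_2e_2. \tag{13}$$
The functionals $Z-e_2X$ and $Y-d_1X$ support the faces $ea$ and $cd$. Hence $d_2>e_2$ and $e_1>d_1$. The functionals
$$f=Z-e_2X,\qquad g=Z+b_2X,\qquad k=Y+b_1X$$
are nonnegative on the leaves. Any quadratic form on $\mathbb R^3$, polarized and evaluated on the seven vectors, gives a stress with range in that of $S$.

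*Case 2a: $b_2<p_2$.* Then $b_1>p_1$ by (13). For $\lambda>0$ the stress
$$V=Z^2+b_2e_2X^2+\lambda k^2=\frac{b_2f^2+e_2g^2}{b_2+e_2}+\lambda k^2$$
has CP leaf block. Up to positive factors,
$$V_{dp}\sim b_2e_2-p_2d_2+\lambda(d_1+b_1)(b_1-p_1),$$
$$V_{ep}\sim b_2e_2-p_2e_2+\lambda(e_1+b_1)(b_1-p_1).$$
Since $b_2e_2<p_2d_2$, we can choose $\lambda>0$ with $V_{dp}=0$. Then $V_{ep}>0$. Direct evaluation also gives
$$V_{ap}>0,\qquad V_{bq}>0,\qquad V_{cq}=V_{ac}=V_{be}=0,\qquad V_{aq}<0 .$$
Attach $b,c$ to $p$ and $a,d,e$ to $q$. Lemma 3 shows that $V$ is valid, contradicting (M2).

*Case 2b: $b_2\ge p_2$.* Put
$$B=X^2+Y^2+Z^2-wf^2,\qquad w=\frac{b_1d_1+b_2d_2-1}{(b_2+e_2)(d_2-e_2)} .$$
Then $B(\mathbf b,\mathbf d)=B(\mathbf b,\mathbf e)=0$. From $S_{bd}>0$, $d_1<e_1$ and (13) we get
$$0<w<\frac{b_2}{b_2+e_2}<\frac1{1+e_2^2}.$$
Let $j=X+e_2Z$. Since $X^2+Z^2=(j^2+f^2)/(1+e_2^2)$, the form $B$ is positive definite and diagonal in the coordinates $(j,Y,f)$. The signs of these coordinates are:

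| | $\mathbf a$ | $\mathbf b$ | $\mathbf c$ | $\mathbf d$ | $\mathbf e$ | $\mathbf q$ |
|---|---|---|---|---|---|---|
| $j$ | 0 | − | + | + | + | − |
| $Y$ | + | + | 0 | + | + | 0 |
| $f$ | 0 | + | + | + | 0 | + |

The stress $f^2$ is valid by Lemma 2 with pole $p$. We apply Lemma 4 to the stress $B$. Use $B$ as the inner product, the basis dual to $(j,Y,f)$, and the unit vector $\nu$ along $\mathbf b$.

The new heights $h_a,h_q$ are positive by the table, and $h_c>0$ because $w(b_2+e_2)<b_2$. Set $\omega_u=h_u$ for $u=a,c,d,e,q$, which leaves these vectors unchanged. Set $\omega_b=0$, which replaces $\mathbf b$ by $0$. Choose $\omega_p$ so that $\mathbf p'=\bar p+\omega_p\nu$ has $j(\mathbf p')=0$.

The difference $\mathbf p'-\mathbf p$ is a multiple of $\mathbf b$. So $B(\mathbf p',\mathbf e)=S_{ep}>0$, which gives $Y(\mathbf p')>0$. Also $g(\mathbf p')=g(\mathbf p)\ge0$. On the plane $j=0$ we have $g=(1-b_2e_2)Z$ and $f=(1+e_2^2)Z$, so $f(\mathbf p')\ge0$. It follows that $\omega_p=B(\mathbf p',\nu)>0$.

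Lemma 4 now shows that $B$ is valid. Hence so is $S=B+wf^2$, a contradiction. ∎

### 5.5. Rank four

**Lemma 6.** *Let $S\in\mathcal K$ have rank 4, and let the graph of $N$ be a 5-cycle. Suppose that $S_{xq}>0$ for at most one $p$-leaf $x$, and that such an $x$ is next to a $q$-leaf in the cycle. Then $S$ is valid.*

*Proof.* If $N$ has rank at most 3, project the Gram vectors onto the span of the leaves. This writes $S$ as an element of $\mathcal K$ of rank at most 3 plus a PSD stress supported on $p,q$. Both are valid. So assume that $N$ has rank 4.

Number the leaves $1,\dots,5$ along the cycle, with indices mod 5. Let $\eta$ span $\ker N$, and put $s_i=S_{iq}$. Then $\sum\eta_is_i=0$. Choosing $\tau$ with $N\tau=-s$, we have
$$S=L^TNL,\qquad(L\varphi)_i=\varphi_i-(1-\tau_i)\varphi_p-\tau_i\varphi_q .$$

*We may assume that all $\eta_i\ne0$.* The equation $N\eta=0$ allows at most one zero entry, say $\eta_1=0$. Replace $(\eta_1,\eta_2)$ by $(\varepsilon,\ \eta_2-\varepsilon N_{11}/N_{12})$, and adjust $N_{22},\dots,N_{55}$ to restore $N\eta=0$. For small $\varepsilon$, the new $N$ is PSD of rank 4.

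Next increase $|s_d|$ and $|s_e|$ slightly, to keep $S_{dp},S_{ep}\ge0$. The original sum $\sum\eta_is_i$ has nonzero terms of both signs. So a further slight increase of one nonzero $|s_i|$ restores $\sum\eta_is_i=0$. The resulting stresses satisfy the hypotheses and converge to $S$, and validity is a closed condition.

Now put $w_i=-N_{i,i+1}\eta_i\eta_{i+1}$. Then
$$\varphi^TN\varphi=\sum_iw_i\Big(\frac{\varphi_{i+1}}{\eta_{i+1}}-\frac{\varphi_i}{\eta_i}\Big)^2. \tag{14}$$
The product of the $w_i$ is negative. Two negative weights are impossible: the corresponding edges cut the cycle into two arcs, and taking $\varphi/\eta$ to be the indicator of one arc would make (14) negative. So we may number the leaves with $w_0<0<w_1,\dots,w_4$. The signs of $\eta_1,\dots,\eta_5$ then alternate.

Put $r_i=1/|w_i|$. By Cauchy–Schwarz, a form (14) with these signs is PSD exactly when $r_0\ge r_1+\dots+r_4$. Define $F_i=w_i(\tau_{i+1}/\eta_{i+1}-\tau_i/\eta_i)$. Then
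$$F_i-F_{i-1}=\eta_is_i,\qquad r_0F_0=\sum_{i=1}^4r_iF_i. \tag{15}$$

The jumps $\eta_is_i$, for $i=1,\dots,5$, have zero sum. They are nonzero only at $d,e$, where $s_i<0$, and possibly at $x$, where $s_i>0$. Their partial sums have one sign unless there are three nonzero jumps with alternating signs.

For alternation, consecutive jumps at $d$ and $e$ must be an odd distance apart, while consecutive jumps at $x$ and a $q$-leaf must be an even distance apart. Within five positions, this puts $x$ at distances $2,2$ or $2,3$ from the $q$-leaves. Then $x$ is next to neither of them, contrary to the hypothesis.

So, after changing the sign of $\eta$ if necessary, all $F_i\ge F_0$, with at least one strict inequality. By (15), $F_0\,(r_0-\sum_{i=1}^4r_i)>0$. Hence $F_0>0$.

Let $N'$ be the form (14) with weights $w_iF_0/F_i$. It is PSD by (15), it has nonnegative entries, and $N'\tau=0$. So $S'=L^TN'L$ has zero $q$-row and is valid by Lemma 2 with pole $p$.

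The form $N-N'$ is a nonnegative combination of the squares with $i=1,\dots,4$ in (14). It is CP because $\eta_i\eta_{i+1}<0$ for these $i$. The stress $S-S'$ is PSD and has the same $q$-row as $S$, and $S'_{dp},S'_{ep}\le0$. So $S-S'$ is valid by Lemma 3. ∎

### 5.6. End of the proof

Let $S$ be a minimal counterexample. By Proposition 5, its rank is at least 4. By (M3) and [KB], the graph of $N$ contains a 5-cycle, so at most ten constrained entries vanish. By (M1), the rank is exactly 4, and at most one constrained entry outside this cycle is positive.

Suppose that entry is a chord, joining the two neighbours of a leaf $v$. The $v$-column $\xi$ of $S$ is then supported on $v$, its two neighbours and its pole. It is negative only at the pole. So $\xi\xi^T$ is valid by Lemma 2, contradicting (M2).

Thus the graph of $N$ is a 5-cycle. By Lemma 6, only one case remains after relabelling: the cycle is $a,b,c,d,e$, and the only other positive constrained entry is $S_{bq}$. We handle it by moving the pole $p$.

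For $0\le\theta<1$, let $S^\theta$ be the Gram matrix obtained by replacing $\mathbf b$ with $\mathbf b+\theta\mathbf p$ and $\mathbf p$ with $(1-\theta)\mathbf p$. It is a PSD stress of rank 4. Since $\mathbf p\perp\mathbf d,\mathbf e$, the only constrained entries that change are $ab$, $bc$ and $bq$.

We have $S_{ab}+S_{ap}=-S_{aa}-S_{ae}<0$. So there is a first $\theta\in(0,1)$ at which one of these three entries vanishes. For this $\theta$, the stress $S^\theta$ lies in $\mathcal K$. If $ab$ or $bc$ vanishes, it is valid by [KB] and Lemma 3. Otherwise it is valid by Lemma 6.

Put $t=\theta/(1-\theta)$ and $z=\exp_p(-t\log_pb)$. For each of the six points $u\neq p$, hinge comparison gives
$$|uz|^2\le|\log_pu+t\log_pb|^2\le(1+t)|up|^2-t|ub|^2+t(1+t)|pb|^2. \tag{16}$$
Evaluate $Q(S^\theta)$ with $z$ in place of $p$. The value is nonnegative. By (10), all off-diagonal entries in the $p$-row of $S^\theta$ are nonpositive. So substituting the bounds (16) can only increase this value.

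Since $(1-\theta)(1+t)=1$ and $(1-\theta)t=\theta$, the result of the substitution is
$$Q(S)-t\,|pb|^2\sum_uS_{up}=Q(S),$$
where the sum runs over all seven labels. Hence $Q(S)\ge0$, a contradiction. Every element of $\mathcal K$ is therefore valid, and Theorem C follows. ∎
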